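\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\PP}{\mathcal{P}}
\newcounter{steps}
\newcommand{\step}[2]{\refstepcounter{steps}\par\medskip\noindent
{\bf (\thesteps)}~~{\em #2}\label{#1}\par\medskip}

\title{3-coloring planar graphs with distant triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Havel asked in 1969 how far apart the triangles of a planar graph must be to guarantee that it is $3$-colorable.
Dvo\v{r}\'ak, Kr\'al' and Thomas proved that a distance of about $10^{100}$ suffices.
We reduce the problem to graphs without $4$-cycles, losing only a factor of three in the distance.
It follows that distance $82$ suffices.
\end{abstract}

\section{Introduction}

By Gr\"otzsch's Theorem~\cite{grotzsch}, a planar graph that is not $3$-colorable contains a triangle.
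By the Gr\"unbaum--Aksenov Theorem~\cite{aksenov,grunbaum}, it contains at least four.
Havel~\cite{havel} asked whether two of its triangles must be close to each other.
Let $h$ denote the least integer such that every planar graph whose triangles are pairwise at distance at least $h$ is $3$-colorable.

An example of Aksenov and Mel'nikov~\cite{aksmel} gives $h\ge 4$, and Borodin and Raspaud conjectured that $h=4$ (see~\cite{survey,four}).
Borodin, Dvo\v{r}\'ak, Kostochka, Lidick\'y and Yancey~\cite{four} described the planar $4$-critical graphs with four triangles, and so verified the conjecture for such graphs.
Borodin and Glebov~\cite{borgle} proved that distance two suffices if there are no $5$-cycles.
In general, even the existence of $h$ was open for forty years.
It was established by Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt5}, using their theory of $4$-critical graphs on surfaces~\cite{dkt4}.
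Their bound on $h$ is roughly $10^{100}$, and we know of no later improvement.
Our main result is the following.

\begin{theorem}\label{thm-main}
Every planar graph whose triangles are pairwise at distance at least $82$ is $3$-colorable.
\end{theorem}

The main difficulty in Havel's problem comes from $4$-faces.
In proofs of Gr\"otzsch's Theorem they are removed by identifying opposite vertices.
Here this is dangerous, since each identification may bring two triangles closer together.
We show that all $4$-faces can nevertheless be removed, at the total cost of dividing the distance by three.

To state this precisely, call an integer $d$ \emph{admissible} if the following holds.
Let $G$ be a plane graph without $4$-cycles whose triangles are pairwise at distance at least $d$, and let its outer face be bounded by an induced cycle $C$ of length at most $6$.
If some $3$-coloring of $C$ does not extend to $G$, then $|C|=6$ and $G-V(C)$ contains a triangle each of whose vertices has a neighbor in $C$.
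Dvo\v{r}\'ak~\cite[Corollary~3]{dvorak} proved a list-coloring theorem for precolored cycles of length at most $8$.
Its case $|C|\le 6$ gives the following.

\begin{theorem}[Dvo\v{r}\'ak~\cite{dvorak}]\label{thm-dvorak}
The integer $26$ is admissible.
\end{theorem}

Theorem~\ref{thm-main} follows by combining this with our reduction.

\begin{theorem}\label{thm-red}
Let $d\ge 12$ be an even admissible integer.
Let $G$ be a plane graph whose triangles are pairwise at distance at least $3d+4$, with the outer face bounded by a cycle $C$ of length at most $5$.
Then every $3$-coloring of $C$ extends to $G$, unless $|C|=5$ and $C$ shares an edge with a triangle.
\end{theorem}

Thus $4\le h\le 82$. The conjecture that $h=4$ remains open.
Apart from Theorem~\ref{thm-dvorak}, we use only classical extension theorems for graphs with at most one triangle.
In particular, the proof does not depend on~\cite{dkt4,dkt5}.

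We surround each triangle by nested sets of vertices, initially the balls around it, and identify two vertices only if they belong to the same sets.
The $4$-faces that survive are those cut in half by one of the sets.
This first observation, as well as the induction with a precolored short cycle, appears in~\cite{dkt5}, where such faces are called tight.
As in~\cite{four}, we control the effect of an identification through the cycles of length at most $6$.
The new step is to trade three consecutive sets for a single set that cuts no $4$-face in half.
We first choose a set whose failures are arranged in a tree-like way, and this arrangement survives all identifications.
When no further identification is possible, all the failures can be repaired at once.

The paper is organized as follows.
In the next section we introduce the nested sets and prove the two lemmas that modify them.
In Section~\ref{sec-min} we study smallest counterexamples to a stronger form of Theorem~\ref{thm-red}.
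In the last section we prove Theorems~\ref{thm-main} and~\ref{thm-red}.

\section{The structure of layered graphs}

All graphs are finite and simple, but need not be connected.
A \emph{coloring} is a proper $3$-coloring.
We write $N[X]$ for the set consisting of $X$ and the neighbors of its vertices.

Let $G$ be a plane graph.
A \emph{$4$-face} is a bounded face whose boundary is a $4$-cycle.
A \emph{diagonal} is a pair of opposite vertices of a $4$-face.
For a cycle $K$, let $G_K$ be the subgraph drawn in the closed disk bounded by $K$.
To \emph{empty} $K$ is to delete everything drawn in the open disk.
The cycle $K$ is \emph{quadrangulated} if all faces inside it are $4$-faces; in this case $G_K$ is bipartite.

Let $m\ge 6$. An \emph{$m$-layered graph} is a plane graph together with vertex sets $A_1(T),\ldots,A_m(T)$ for each triangle $T$, called the \emph{layers} of $T$, such that
\begin{itemize}
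\item $V(T)\subseteq A_1(T)$, and $N[A_i(T)]\subseteq A_{i+1}(T)$ for $i<m$; and
\item $N[A_m(T)]\cap A_m(T')=\emptyset$ for distinct triangles $T$ and $T'$.
\end{itemize}
We call $A_m(T)$ the \emph{zone} of $T$ and $A_{m-3}(T)$ its \emph{core}, and we omit $T$ when it is clear.
A subgraph $H$ of a layered graph is layered by keeping the layers of the triangles of $H$ and intersecting them with $V(H)$.

The layer $A_i(T)$ contains the ball of radius $i-1$ around $T$.
Hence the triangles of an $m$-layered graph are pairwise at distance at least $2m$.
Conversely, under this distance condition the balls can serve as layers.
We will often use that no two triangles of a layered graph meet or are joined by an edge.
In particular, no $4$-cycle has a chord.

A set $X$ \emph{bisects} a $4$-face if it contains exactly two vertices of the face and these two are adjacent.
A diagonal is \emph{free} if every layer contains both of its vertices or neither.

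\begin{claim}\label{cl-free}
A $4$-face with no free diagonal is bisected by a layer.
\end{claim}
\begin{proof}
If a $4$-face meets two zones, then it meets them in opposite vertices.
Its other two vertices then lie in no zone and form a free diagonal.
So our face meets exactly one zone, that of $T$, say.
Label each vertex of the face by the number of layers of $T$ containing it.
The labels of adjacent vertices differ by at most one, and the labels of opposite vertices are distinct.
Hence the labels are $j,j,j+1,j+1$ in cyclic order, for some $j$.
\end{proof}

A layered graph is \emph{rigid} if each $4$-face is bisected by a layer or is contained in $A_3(T)$ for some triangle $T$.

\begin{claim}\label{cl-rigid}
Let $T$ be a triangle of a rigid $m$-layered graph and let $3\le i<m$.
Then every $4$-face is contained in $A_i(T)$, is disjoint from $A_{i+1}(T)$, or is bisected by $A_i(T)$ or by $A_{i+1}(T)$.
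\end{claim}
\begin{proof}
A face bisected by a layer $A_j$ lies in $N[A_j]$ and avoids all earlier layers of the same triangle.
So a face bisected by $A_j(T)$ lies in $A_i(T)$ if $j<i$, and avoids $A_{i+1}(T)$ if $j>i+1$.
A face in $A_3(T)$ lies in $A_i(T)$.
Every remaining $4$-face lies in $N[A_m(T')]$ for some $T'\neq T$, and thus avoids the zone of $T$.
\end{proof}

A set $X\subseteq V(G)$ is \emph{flat} if it bisects no $4$-face.
An edge of $G-X$ is \emph{$X$-bad} if it belongs to a $4$-face bisected by $X$.
Let $G^\times$ be obtained from $G$ by adding all diagonals as edges.
We say that $X$ is \emph{almost flat} if no cycle of $G^\times-X$ contains two $X$-bad edges.
Equivalently, every block of $G^\times-X$ contains at most one $X$-bad edge.

\begin{lemma}\label{lemma-almost}
Let $T$ be a triangle of a rigid $m$-layered graph $G$ and let $3\le i<m$.
If $G[A_i]$ is connected and $A_{i+1}=N[A_i]$, then there is an almost flat set $X$ with $A_i\subseteq X\subseteq A_{i+1}$.
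\end{lemma}
\begin{proof}
View $G$ as drawn on the sphere.
Let $H=G-A_i$ and $M=A_{i+1}\setminus A_i$.
Since $G[A_i]$ is connected, it lies in one face $f$ of $H$, and every vertex of $M$ is incident with $f$.
Let $O$ consist of the vertices and edges of $H$ incident with $f$, together with all edges that have both ends in $M$.
Then $f$ is a face of $O$ incident with all vertices of $O$.
The other faces of $O$, which we call \emph{cells}, are therefore bounded by cycles.

As $O$ is outerplanar, each of its components can be built from one vertex by steps of two kinds.
A step of the first kind adds a pendant edge.
A step of the second kind adds a cell, by joining the ends of an existing edge by a path whose internal vertices are new.
We construct an independent set $W$ of $O$ along the way, starting from the empty set.
In a step of the first kind, put the new vertex into $W$ if and only if its neighbor is not in $W$.
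In a step of the second kind, write the existing edge as $pq$ with $q\notin W$.
Follow the new path from $p$, and put each new vertex into $W$ if and only if its predecessor is not in $W$.

Call an edge of $O$ \emph{uncovered} if it has no end in $W$.
By the construction, every uncovered edge is created together with a cell incident with it, and at most one is created with each cell.

Let $X=A_i\cup(W\cap M)$.
A $4$-face bisected by $A_{i+1}$ meets $A_{i+1}$ in two adjacent vertices of $M$, and so has at most one vertex in $X$.
By Claim~\ref{cl-rigid}, every $4$-face bisected by $X$ is thus bisected by $A_i$.
Consequently, every $X$-bad edge is incident with $f$, has both ends in $M$, and is uncovered.

Claim~\ref{cl-rigid} also shows that a diagonal disjoint from $A_i$ belongs to a $4$-face disjoint from $A_i$, and such a face lies in a cell.
So we can draw $G^\times-A_i$, with crossings, so that everything not in $O$ lies inside the cells.

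Suppose that a cycle $D$ of $G^\times-X$ contains distinct $X$-bad edges $e$ and $e'$.
Since the cells are bounded by cycles, edges in different blocks of $O$ lie in different blocks of $G^\times-A_i$.
Hence $e$ and $e'$ lie in one block of $O$.
There are therefore distinct cells $f_1,\ldots,f_s$, with $e$ incident with $f_1$ and $e'$ incident with $f_s$, such that $f_j$ and $f_{j+1}$ share an edge $e_j$ for $1\le j<s$.

The edge $e_j$ is not incident with $f$, so both its ends are in $M$.
Together with a curve in $f$ joining these ends, $e_j$ forms a closed curve that separates $e$ from $e'$ and is crossed by no edge.
Thus $D$ passes through both ends of $e_j$.
As $D$ avoids $X$, the edge $e_j$ is uncovered.
We have found $s+1$ uncovered edges $e,e_1,\ldots,e_{s-1},e'$, each created with one of the $s$ cells $f_1,\ldots,f_s$.
This is a contradiction.
\end{proof}

\begin{lemma}\label{lemma-flat}
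Let $T$ be a triangle of a rigid $m$-layered graph $G$ and let $3\le i<m$.
If $A_i$ is almost flat, then there is a flat set $X$ with $A_i\subseteq X\subseteq A_{i+1}$.
\end{lemma}
\begin{proof}
The ends of an $A_i$-bad edge lie in $A_{i+1}\setminus A_i$, so such an edge is in no triangle.
Order the blocks of $G^\times-A_i$ so that each has at most one vertex in the union of the earlier ones.
We go through them in this order and construct a set $Z$.

Suppose that the current block has a bad edge $xy$, and let $t$ be its vertex in the earlier blocks, if there is one.
If $x$ or $y$ is already in $Z$, do nothing.
Otherwise, add to $Z$ an end of $xy$ that is distinct from $t$ and, in case $t\in Z$, is not adjacent to $t$ in $G$.
This is possible since $txy$ is not a triangle.
A vertex can enter $Z$ only at the first block that contains it.
Hence $Z$ is independent in $G$, and it contains an end of every bad edge.

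Let $X=A_i\cup Z$.
A $4$-face bisected by $A_i$ has three vertices in $X$.
A $4$-face bisected by $A_{i+1}$ has at most one, since $Z$ is independent.
By Claim~\ref{cl-rigid}, $X$ is flat.
\end{proof}

We now define the identification of opposite vertices.
Let $\{u,v\}$ be a diagonal in a layered graph $G$.
Let $Q(u,v)$ be the $4$-cycle bounding the outer face of the union of all paths of length two between $u$ and $v$.
The diagonal is \emph{blocked} if $u$ and $v$ are joined by an induced path of length three.

Suppose that $\{u,v\}$ is free and not blocked, and that $Q(u,v)$ is quadrangulated.
The \emph{fold} of $G$ at $\{u,v\}$ is the plane graph $G'$ obtained by emptying $Q(u,v)$, identifying $u$ with $v$ across the resulting face, and merging the two pairs of parallel edges.
The faces of $G'$ correspond to the faces of $G$ outside $Q(u,v)$, and $4$-faces correspond to $4$-faces.

The graphs $G$ and $G'$ have the same triangles.
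Indeed, no triangle of $G$ has an edge inside $Q(u,v)$, since this cycle is quadrangulated and has no chord.
Conversely, if a triangle of $G'$ arises from a path $uabv$, then this path is not induced, and so $uab$ or $abv$ is a triangle of $G$ with the same image.
Since $\{u,v\}$ is free, the images of the layers make $G'$ a layered graph.

A class of layered graphs is \emph{closed} if with each graph $G$ it contains
\begin{itemize}
\item every fold of $G$, and
\item every subgraph $H$ of $G$ such that each $4$-face of $H$ is a $4$-face of $G$ or is disjoint from all zones of $H$.
\end{itemize}
For an integer $k\ge 6$, we consider four classes.
\begin{itemize}
\item $\PP_0$ consists of all $(3k+2)$-layered graphs.
\item $\PP_1$ consists of the $(2k+2)$-layered graphs in which the layers $A_3,A_5,\ldots,A_{2k+1}$ of every triangle are almost flat.
\item $\PP_2$ consists of the $(k+2)$-layered graphs in which the layers $A_3,A_4,\ldots,A_{k+2}$ of every triangle are flat.
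\item $\PP_3$ consists of the $k$-layered graphs in which every $4$-face is contained in the first layer of a triangle or is disjoint from all zones.
\end{itemize}

\begin{claim}\label{cl-closed}
The classes $\PP_0$, $\PP_1$, $\PP_2$ and $\PP_3$ are closed.
\end{claim}
\begin{proof}
After either operation, a $4$-face that meets a zone comes from a $4$-face of $G$, and it meets the remaining layers in the same way as before.
This settles $\PP_0$, $\PP_2$ and $\PP_3$.
It also shows that for a remaining layer $X$, every $X$-bad edge comes from an $X$-bad edge of $G$.

Suppose that $X$ is almost flat in $G$.
If $G'$ is the fold at $\{u,v\}$, then a cycle of $(G')^\times-X$ through two bad edges lifts to such a cycle of $G^\times-X$, after inserting the edge $uv$ if necessary.
If $H$ is a subgraph as in the definition, then $H^\times-X$ is a subgraph of a graph obtained from $G^\times-X$ by adding chords to $4$-cycles, and adding chords does not merge blocks.
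In both cases $X$ remains almost flat.
\end{proof}

\section{A description of smallest counterexamples}\label{sec-min}

A \emph{turn} of a coloring of a cycle is a vertex whose two neighbors on the cycle have the same color.
A coloring of a $6$-cycle is \emph{cyclic} if it has no turn, that is, if every two opposite vertices have the same color.
We need the following known results; see also~\cite[Section~4]{four}.

\begin{theorem}[Gr\"otzsch~\cite{grotzsch}, Aksenov~\cite{aksenov}]\label{thm-aks}
Let $G$ be a plane graph with at most one triangle, whose outer face is bounded by a cycle $C$ of length at most $5$.
Then every coloring of $C$ extends to $G$, unless $|C|=5$ and $C$ shares an edge with a triangle.
\end{theorem}

\begin{theorem}[Gimbel and Thomassen~\cite{gimtho}]\label{thm-gt}
Let the outer face of a plane graph $G$ be bounded by a quadrangulated $6$-cycle $C$.
Then every coloring of $G[V(C)]$ that is not cyclic on $C$ extends to $G$.
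\end{theorem}

By Theorem~\ref{thm-aks}, every coloring of a quadrangulated $4$-cycle extends to its inside.
Hence every coloring of a fold of $G$ gives a coloring of $G$.

An \emph{instance} is a layered graph $G$ whose outer face is bounded by a cycle $C$ of length at most $6$, and in which every $4$-cycle other than $C$ is quadrangulated.
A coloring $\varphi$ of $C$ is \emph{exceptional} for $G$ if one of the following holds.
\begin{itemize}
\item[(E1)] $|C|=5$ and $C$ shares an edge with a triangle of $G$.
\item[(E2)] $|C|=6$ and $C$ is quadrangulated.
\item[(E3)] $|C|=6$ and some turn of $\varphi$ lies in the core of a triangle of $G$.
\end{itemize}
In case (E3), all of $C$ lies in the zone of that triangle.
An instance is a \emph{counterexample} if some coloring of $C$ is not exceptional and does not extend to $G$.
We compare the sizes of graphs by $|V(G)|+|E(G)|$.

\begin{lemma}\label{lemma-min}
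Let $G$ be a smallest counterexample in a closed class $\PP$.
Then every free diagonal of $G$ is blocked, and $G$ is rigid.
\end{lemma}
\begin{proof}
Let $C$ be the outer cycle of $G$, and let $\varphi$ be a coloring of $C$ that is not exceptional and does not extend.
If $K\neq C$ is a cycle of length at most $6$, then $G_K$ is a smaller instance in $\PP$.
So every coloring of $K$ that is not exceptional for $G_K$ extends to $G_K$.

\step{st-short}{Let $K\neq C$ be a cycle of length at most $6$ that is not quadrangulated and does not bound a face.
Then $\varphi$ extends to the graph $G^-$ obtained by emptying $K$, and the restriction of every such extension to $K$ satisfies (E1) or (E3) for $G_K$.
In particular, $|K|\ge 5$.}
\begin{proof}
Since $G$ is an instance, $|K|\neq 4$, and so $G^-\in\PP$.
No quadrangulated cycle has the open disk bounded by $K$ in its inside.
Hence $G^-$ is an instance, and it is smaller than $G$.
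It has a bounded face that is not a $4$-face, so (E2) fails for $G^-$.
Conditions (E1) and (E3) fail because they fail for $G$.
Thus $\varphi$ extends to $G^-$.
No such extension extends to $G_K$, and so its restriction to $K$ is exceptional.
\end{proof}

\step{st-hex}{Suppose that $C=c_1\ldots c_6$, with any choice of $c_1$ and of the direction.
Then $c_1c_4\notin E(G)$, and the following hold.
\begin{itemize}
\item[(a)] If $\varphi(c_1)\neq\varphi(c_3)$, then $c_2$ is the only common neighbor of $c_1$ and $c_3$.
\item[(b)] If $\varphi(c_1)=\varphi(c_4)$ and $\varphi$ is not cyclic, then every path of length three from $c_1$ to $c_4$ is contained in $C$.
\end{itemize}}
\begin{proof}
An edge $c_1c_4$ would split $C$ into two quadrangulated $4$-cycles, giving (E2).

For (a), let $y\neq c_2$ be a common neighbor of $c_1$ and $c_3$.
Opposite vertices of $C$ are not adjacent and no two triangles meet, so $y\notin V(C)$.
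Give $y$ the color of $c_2$.
The cycle $c_1c_2c_3y$ is quadrangulated, and the coloring extends to its inside.
The cycle $K=c_1yc_3c_4c_5c_6$ is not quadrangulated, since $C$ is not, and it has the same turns as $C$.
Hence the coloring also extends to $G_K$, a contradiction.

For (b), note that $\varphi(c_2)=\varphi(c_6)$ and $\varphi(c_3)=\varphi(c_5)$, and that the turns of $\varphi$ are $c_1$ and $c_4$.
Let $c_1xyc_4$ be a path not contained in $C$.
We have $x\notin\{c_2,c_6\}$ by (a), and $x\notin\{c_3,c_5\}$ since no two triangles meet.
So $x\notin V(C)$, and by symmetry $y\notin V(C)$.
Give $x$ and $y$ the colors of $c_2$ and $c_3$, respectively.
The path splits $C$ into two $6$-cycles.
On each of them the turns are $c_1$ and $c_4$, and these are the only opposite vertices of the same color.
The coloring extends inside such a cycle by Theorem~\ref{thm-gt} if the cycle is quadrangulated, and by the minimality of $G$ otherwise.
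This is a contradiction.
\end{proof}

Suppose now that $\{u,v\}$ is a free diagonal that is not blocked.
We first examine the possibility that $u,v\in V(C)$.
These vertices are not adjacent, so $|C|\neq 3$.
If $|C|=4$, then either $G=C$, or the paths of length two between $u$ and $v$ split $C$ into quadrangulated $4$-cycles; in both cases $\varphi$ extends.
If $|C|=5$, then the path of length three between $u$ and $v$ in $C$ is not induced, which gives (E1).
So $|C|=6$.
The vertices $u$ and $v$ are not opposite on $C$, since otherwise each of the two paths of $C$ between them would contain the vertices of a triangle.
Thus we may write $u=c_1$ and $v=c_3$, and $\varphi(u)=\varphi(v)$ by (\ref{st-hex})(a).

In all cases, the cycle $Q_0=Q(u,v)$ is distinct from $C$, and hence is quadrangulated.
Let $G'$ be the fold of $G$ at $\{u,v\}$, and let $w$ be the new vertex.
If $u,v\in V(C)$, then $c_2$ has degree one in the fold; we delete it from $G'$ and let $C'=wc_4c_5c_6$.
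Otherwise, let $C'=C$.
Then $G'\in\PP$, its outer face is bounded by $C'$, and $\varphi$ gives a coloring of $C'$ that does not extend to $G'$.
However, $G'$ need not be an instance.

\step{st-new}{Let $Q\neq C'$ be a $4$-cycle of $G'$ that is not quadrangulated.
Then $w\in V(Q)$, and $G$ has a $6$-cycle $K$ satisfying the assumptions of (\ref{st-short}) such that the faces inside $K$ are those inside $Q$ together with those inside $Q_0$.
Furthermore, $Q$ lies in the zone of a triangle of $G'_Q$.}
\begin{proof}
If $Q$ were the image of a $4$-cycle of $G$, then it would be quadrangulated.
So $Q$ is the image of a path $P=uabcv$, where neither $a$ nor $c$ is a common neighbor of $u$ and $v$.
Nor is $b$, since no two triangles meet.
Hence $P$ lies outside $Q_0$ and meets it only in $u$ and $v$.

Let $K$ be the $6$-cycle bounding the outer face of $P\cup Q_0$.
The faces inside $K$ are as stated, so $K$ is not quadrangulated and does not bound a face.
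Also $K\neq C$, since $Q\neq C'$.
By (\ref{st-short}), $K$ lies in the zone of a triangle of $G_K$.
This triangle has no edge inside $Q_0$, and it becomes a triangle of $G'_Q$.
\end{proof}

The zone in (\ref{st-new}) contains $w$, so the triangle is the same for all such cycles $Q$.
If there is such a cycle, denote this triangle by $T_w$.

Starting from $G'$, we repeat the following as long as possible: among the $4$-cycles other than $C'$ that are not quadrangulated, choose one with a minimal inside, and empty it.
Each emptied cycle is one of those described in (\ref{st-new}).
These cycles are nested, since each encloses $T_w$ in $G'$ and survives the earlier steps.
The first step destroys $T_w$, and all the emptied cycles lie in its zone.
Hence all graphs in the process belong to $\PP$.

At each step, the chosen cycle together with its inside is an instance in $\PP$ smaller than $G$.
So every coloring of the cycle extends to its inside.
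Therefore, the process ends with an instance $G''\in\PP$, smaller than $G$, to which $\varphi$ does not extend.
It follows that $\varphi$ is exceptional for $G''$.
In particular $|C'|\ge5$, so $C'=C$ and at most one of $u$ and $v$ lies on $C$.
Since $\{u,v\}$ is free, (E3) for $G''$ would imply (E3) for $G$.
This leaves three cases.

\medskip
Case 1: (E1) holds for $G''$.
Let $T$ be a triangle of $G''$ sharing an edge with $C$.
It shares no edge with $C$ in $G$, so $w\in V(T)$.
If a cycle had been emptied, then $T$ would be the destroyed triangle $T_w$.
Thus $G''=G'$.
By (\ref{st-short}), $T$ bounds a face.
The edges belonging to exactly one of $C$ and $T$ form a cycle $L$ of length $4$ or $6$, and $G'=T\cup G'_L$.

We claim that $L$ is quadrangulated.
If $|L|=4$, this holds because $G'$ is an instance.
If $|L|=6$, extend $\varphi$ to the third vertex of $T$.
The resulting coloring of $L$ does not extend to the smaller instance $G'_L\in\PP$, and so is exceptional.
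Since $L$ lies in the zone of $T$, it meets no core of $G'_L$.
Hence (E2) holds, as claimed.

Thus $T$ is the only triangle of $G'$, and $G$ also has only one triangle.
By Theorem~\ref{thm-aks}, $\varphi$ extends to $G$, a contradiction.

\medskip
Case 2: (E2) holds for $G''$ and $\varphi$ is not cyclic.
By Theorem~\ref{thm-gt}, $C$ has a chord in $G''$ whose ends have the same color.
As $G''$ is bipartite, we may assume that the chord is $c_1c_4$.
It is not an edge of $G$ by (\ref{st-hex}).
So by symmetry $u=c_1$, $v\notin V(C)$ and $vc_4\in E(G)$.
A path of length two from $u$ to $v$, followed by $vc_4$, contradicts (\ref{st-hex})(b).

\medskip
Case 3: (E2) holds for $G''$ and $\varphi$ is cyclic.
Since $C$ is not quadrangulated in $G$, some cycle was emptied.
Let $K$ be the $6$-cycle given by (\ref{st-new}) for the last emptied cycle.
Then all bounded faces of $G$ outside $K$ are $4$-faces.
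By (\ref{st-short}), $\varphi$ extends to a coloring $\psi$ of the graph obtained from $G$ by emptying $K$, and $\psi$ has a turn on $K$.

Take the colors in $\mathbb{Z}_3$, and give each directed edge $xy$ the value in $\{1,-1\}$ congruent to $\psi(y)-\psi(x)$.
The sum of the values around an even cycle is divisible by $6$.
So it is $0$ for a $4$-face, and it is nonzero for a $6$-cycle exactly when the coloring of that cycle is cyclic.
Summing over the faces between $C$ and $K$, we see that $C$ and $K$ have the same clockwise sum.
Hence $\psi$ is cyclic on $K$, a contradiction.

\medskip
This proves that every free diagonal is blocked.
To show that $G$ is rigid, consider a $4$-face $F$ that is not bisected by any layer.
By Claim~\ref{cl-free}, $F$ has a free diagonal $\{u,v\}$.
Let $P$ be an induced path of length three between $u$ and $v$; it avoids the other two vertices of $F$.
Together with the boundary of $F$, the path $P$ forms two $5$-cycles $K$ and $K'$, where $F$ lies inside $K$.

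If $K\neq C$, then $K$ shares an edge with a triangle by (\ref{st-short}).
If $K=C$, then give the vertex of $F$ not on $C$ the color of the opposite vertex of $F$.
The resulting coloring of $K'$ does not extend to $G_{K'}$, and so $K'$ shares an edge with a triangle.
In both cases $u$ or $v$ is at distance at most one from a triangle $T$.
Since the diagonal is free, $u,v\in A_2(T)$, and thus $F$ is contained in $A_3(T)$.
\end{proof}

\section{A reduction to graphs without $4$-cycles}

We need two more lemmas.
The first shows that blocked diagonals alone cannot prevent folding.

\begin{lemma}\label{lemma-block}
If all diagonals of an instance $G$ are blocked, then $G$ has no $4$-face.
\end{lemma}
\begin{proof}
Let $F=v_1v_2v_3v_4$ be a $4$-face.
The induced paths blocking its two diagonals have no internal vertex on $F$, so by planarity they have a common internal vertex $x$.
By symmetry, they are $v_1xyv_3$ and $v_2xy'v_4$.
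Then $T=v_1v_2x$ is a triangle, and $y\neq y'$, as otherwise $yv_3v_4$ would be another one.
Since $F$ was arbitrary, we have shown the following.

\step{st-wheel}{Every $4$-face shares an edge with a triangle.
Each of the other two vertices of the face has a common neighbor, not on the face, with the third vertex of this triangle.}

The boundary of $F$ and the two paths form a subdivision $J$ of a wheel with center $x$.
Its faces are bounded by $v_1v_2v_3v_4$, $T$, $xyv_3v_4y'$, $R=xv_2v_3y$ and $R'=xv_1v_4y'$.
By symmetry, $R$ is not the outer cycle of $G$.
So $R$ is quadrangulated, and its inside is a face of $J$.

Let $v_2xst$ be the $4$-face inside $R$ incident with $v_2x$.
The only triangle meeting this face is $T$.
By (\ref{st-wheel}), $s$ and $v_1$ have a common neighbor $z\notin\{x,v_2\}$.
Since $R$ has no chord, either $s=y$ or $s$ lies inside $R$.
No face of $J$ has both $s$ and $v_1$ in its closure, and hence $z\in V(J)$.
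As $v_1$ is not adjacent to $v_3$, $y$ or $y'$, we get $z=v_4$.
Then $s=y$, and $yv_3v_4$ is a triangle joined to $T$ by an edge.
This is a contradiction.
\end{proof}

\begin{lemma}\label{lemma-base}
Let $d\ge 12$ be admissible.
Let $G$ be a plane graph whose triangles are pairwise at distance at least $d$, with the outer face bounded by a cycle $C$ of length at most $6$, and with no $4$-cycle other than $C$.
If a coloring $\varphi$ of $C$ does not extend to $G$, then $|C|=6$, $\varphi$ is not cyclic, and all vertices of $C$ are at distance at most two from a triangle.
\end{lemma}
\begin{proof}
If $|C|\in\{3,5\}$, then $C$ is induced, and $\varphi$ extends since $d$ is admissible.
If $|C|=4$, subdivide an edge of $C$ that lies in no triangle and color the new vertex.
This reduces the problem to the case $|C|=5$.

Let $|C|=6$.
If $C$ has a chord, then the chord forms a triangle with two edges of $C$; let $H$ consist of $C$ and the chord.
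Otherwise, $G-V(C)$ contains a triangle each of whose vertices has a neighbor in $C$.
These three neighbors are distinct and pairwise non-adjacent, since no two triangles meet and there are no $4$-cycles.
Let $H$ consist of $C$, the triangle and the three edges joining them.

In both cases all vertices of $C$ are at distance at most two from the triangle, and every cyclic coloring of $C$ extends to $H$.
The bounded faces of $H$ are bounded by cycles of length $3$ or $5$.
So by the first paragraph, every coloring of $H$ extends to $G$.
Hence $\varphi$ is not cyclic.
\end{proof}

\begin{lemma}\label{lemma-main}
If $k\ge 6$ and $2k$ is admissible, then $\PP_0$ contains no counterexample.
\end{lemma}
\begin{proof}
Suppose that $\PP_0$ contains a counterexample.
We show in turn that so do $\PP_1$, $\PP_2$ and $\PP_3$.
By Claim~\ref{cl-closed}, Lemma~\ref{lemma-min} applies to all four classes.
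Note that a counterexample remains one if its layers are changed so that each new core is contained in the old one.

Take a smallest counterexample in $\PP_0$.
We may replace each layer $A_i(T)$ by the ball of radius $i-1$ around $T$, and the result is rigid by Lemma~\ref{lemma-min}.
For every triangle and every $j\in\{1,\ldots,k\}$, Lemma~\ref{lemma-almost} gives an almost flat set $X_j$ with $A_{3j}\subseteq X_j\subseteq A_{3j+1}$.
Take as the new layers of this triangle the sets
\[
A_1,\ A_2,\ X_1,\ A_5,\ X_2,\ A_8,\ \ldots,\ X_k,\ A_{3k+2}.
\]
Each of them contains the previous set and its neighbors.
The new core is $X_{k-1}\subseteq A_{3k-1}$.
So $\PP_1$ contains a counterexample.

Take a smallest counterexample in $\PP_1$; it is rigid.
For every triangle and every $j\in\{1,\ldots,k\}$, Lemma~\ref{lemma-flat} gives a flat set $Y_j$ with $A_{2j+1}\subseteq Y_j\subseteq A_{2j+2}$.
We have $N[A_2]\subseteq Y_1$, and $N[Y_j]\subseteq A_{2j+3}\subseteq Y_{j+1}$ for $j<k$.
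So we can take as the new layers the sets
\[
A_1,\ A_2,\ Y_1,\ Y_2,\ \ldots,\ Y_k.
\]
The new core is $Y_{k-3}\subseteq A_{2k-1}$.
So $\PP_2$ contains a counterexample.

Take a smallest counterexample in $\PP_2$; it is rigid.
Only the first two layers of a triangle can bisect a $4$-face.
Hence every $4$-face is contained in the third layer of some triangle.
Discarding the first two layers of each triangle does not change the cores, and gives a counterexample in $\PP_3$.

Finally, let $G$ be a smallest counterexample in $\PP_3$, with outer cycle $C$.
All its diagonals are free, and so they are blocked by Lemma~\ref{lemma-min}.
By Lemma~\ref{lemma-block}, $G$ has no $4$-face.
Since $G$ is an instance, it has no $4$-cycle other than $C$.
Its triangles are pairwise at distance at least $2k$.
By Lemma~\ref{lemma-base}, if a coloring of $C$ does not extend, then $|C|=6$ and the coloring has a turn in $A_3(T)\subseteq A_{k-3}(T)$ for some triangle $T$.
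Every such coloring satisfies (E3), and so $G$ is not a counterexample.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-red}]
Let $k=d/2$, and proceed by induction on the size of $G$.
Suppose that $G$ has a $4$-cycle $Q\neq C$ that is not quadrangulated.
By induction, we can extend the coloring of $C$ to the graph obtained by emptying $Q$, and then extend the resulting coloring of $Q$ to $G_Q$.

So assume that there is no such cycle.
The triangles of $G$ are pairwise at distance at least $3d+4=2(3k+2)$.
Hence the balls around them make $G$ an instance in $\PP_0$.
By Lemma~\ref{lemma-main}, every coloring of $C$ extends to $G$ unless (E1) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Draw the graph inside a new $4$-cycle $C$ disjoint from it.
By Theorem~\ref{thm-dvorak}, we can apply Theorem~\ref{thm-red} with $d=26$.
Since $3\cdot 26+4=82$, every coloring of $C$ extends to the whole graph.
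\end{proof}

\end{document}
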